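\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Realized profit in predictable stock markets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of an evolutionary order book model with $N$ agents have
suggested that the relative profit per step of any trader vanishes like
$N^{-1/2}$. We count realized profits and prove that this conclusion fails in
that model. From any state an ideal trader can obtain all shares at
arbitrarily small cost, in a number of steps that does not grow with $N$. She
can also take essentially all the cash. Under random replacement of agents,
of order $N^{1/4}\ln^3N$ steps suffice for this, however long the market has
been running. We then prove that profit is limited if the same agents
condition their positions on the current price. In that market no strategy
earns more than order $T\ln N/N$ in the first $T$ steps, and this order is
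attained.
\end{abstract}

\maketitle

A system of many simple units can resist a single perturbation and still be
easy to control. One kick probes the neighborhood of the state in which the
system has settled, whereas a sequence of inputs can carry it to states it
would never visit alone. This distinction is familiar from driven physical
systems, and it also matters for markets, whose efficiency is understood as
the absence of systematic profit \cite{Fama}. Rothenstein and Pawelzik
\cite{RP04} proposed to quantify inefficiency by the largest profit of an
ideal trader, who knows everything and has unlimited means but bears her own
price impact. They simulated a one-step, virtual version of this profit in an
evolutionary market of $N$ agents \cite{RP03}. They argued that it bounds the
profit of every trader, and their data suggested a decay like $N^{-1/2}$.

Earlier work on repeated trading has mostly asked whether a profitable round
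trip exists. Hart \cite{Hart} and Jarrow \cite{Jarrow} showed that it can
when the market reacts to its own past. For prescribed price impact laws there
are precise criteria \cite{Impact}, extended recently by Lee \cite{Lee}.
Challet \cite{Challet} criticized one-step models of speculation, and Zhou,
Chen and Wei \cite{Zhou} found profitable cycles against herding agents by
numerical optimization. The approach to efficiency through redistribution of
wealth has been studied in Refs.~\cite{Reality,Patzelt}. To our knowledge
none of this work determines how the optimum over all strategies depends on
the number of agents.

In this paper we treat this optimum analytically. In the market of
Refs.~\cite{RP04,RP03} we show that the ideal trader can take everything. We
then change the way in which the agents turn forecasts into orders and obtain
a law of limited profit. It covers all multi-step strategies, decays faster
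than $N^{-1/2}$, and is sharp up to a constant factor.

We begin with the measure. Each agent initially owns cash $M_0$ and $S_0$
shares, and $M_{tot}=NM_0$. The ideal trader may borrow cash and shares
without limit. She knows the state of the market and the parameters of all
agents, including those who will enter. She trades for at most $T$ steps and
must by then have returned all borrowed shares. We define
\begin{equation}
P_T=\sup\frac{\Delta M}{M_{tot}},
\end{equation}
where $\Delta M$ is her gain in cash and the supremum runs over her
strategies. Shares she still owns count as nothing. The virtual profit of
Ref.~\cite{RP04} instead values one order at the next price without closing
the position. If it bounded the profit per step of every trader and decayed
as suggested, we would have
\begin{equation}
\label{conj}
\langle P_T\rangle=O(TN^{-1/2}).
\end{equation}
Brackets denote the average over the random agents and replacements.

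The model is as follows \cite{RP04,RP03}. Let $r_t=\ln(p_t/p_{t-1})$, and let
$h=(r_{t-1},\dots,r_{t-\tau})$ be the history before step $t$, with memory
$\tau\ge2$. An agent has independent standard normal parameters
$\alpha_0,\dots,\alpha_\tau$. It forecasts $r_t$ by
\begin{equation}
\ell(h)=\alpha_0+\sum_{k=1}^{\tau}\alpha_kh_k ,
\end{equation}
and iterates this rule to forecast $r_{t+1}$ by
\begin{equation}
g(h)=\beta_0+\sum_{k=1}^{\tau}\beta_kh_k .
\end{equation}
Here $\beta_0=\alpha_0(1+\alpha_1)$ and
$\beta_k=\alpha_1\alpha_k+\alpha_{k+1}$, with $\alpha_{\tau+1}=0$. Almost
surely $\alpha_1,\dots,\alpha_\tau$ and $\beta_1$ are nonzero for all agents,
which we assume throughout. The agent's limit price is
$\hat p=p_{t-1}e^{\ell(h)}$. If $g(h)<0$ it offers all its shares. If
$g(h)>0$ it bids for $\lfloor m/\hat p\rfloor$ shares, where $m$ is its cash.
The orders add up to a supply $O(p)$ and a demand $D(p)$, and trade takes
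place at a price that maximizes the turnover $\min\{O(p),D(p)\}$.

After each step one agent is removed, either the poorest (evolutionary
removal) or a random one. A newcomer with fresh parameters and holdings
$(M_0,S_0)$ takes its place. All cash holdings and all share holdings are
then rescaled so that the replacement leaves the agents' two totals
unchanged. Without the ideal trader this is the normalization of
Ref.~\cite{RP03}. With her it ensures that replacement creates no profit, so
that $0\le P_T\le1$.

We allow the trader to post both a bid and an offer. She can then set any
price $p$. She takes $Q$ larger than the total size of the agents' orders,
bids for $Q-D(p)$ shares and offers $Q-O(p)$ shares, both with limit $p$. The
turnover is $Q$ at $p$ and smaller elsewhere. All orders compatible with $p$
are filled, and her net purchase is $O(p)-D(p)$. A strategy can therefore be
given as a sequence of returns. At return $r$ an agent's bid is filled if
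$r\le\ell(h)$, and an offer is filled if $r\ge\ell(h)$.

Her basic tool is a crash, after which she can write any history into the
agents' memory almost for free. {\it Fix any state, any $h\in\mathbb R^\tau$
and $\delta>0$. For all large $H$ the $\tau+1$ returns
\begin{equation}
\label{write}
-H,\;h_\tau,\;\dots,\;h_1
\end{equation}
produce the history $h$, while the agents receive less than $\delta$ in cash.
After each of these steps both the price and the total value of the agents'
shares are below $\delta$, whichever agents are removed.}

To prove this, let $V_k$ be the value of the agents' shares and $U_k$ their
cash after step $k$. Replacement changes neither. Let $\lambda>0$ be the
smallest of the numbers $|\alpha_1|,\dots,|\alpha_\tau|$ among the finitely
many agents involved, and let $H\to\infty$ with everything else fixed. All
prices in (\ref{write}) are $O(e^{-H})$. The orders of the first step do not
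depend on $H$. Hence nobody sells, a bounded number of shares is bought, and
$V_1=O(e^{-H})$.

In step $k+1$, where $1\le k\le\tau$, the return $r$ is bounded and
$\ell=-\alpha_kH+O(1)$. A bid can then be filled only if $\alpha_k<0$. In
that case the shares bought are worth at most
$me^{r-\ell}=m\,O(e^{-\lambda H})$. Sales bring the agents at most $e^rV_k$.
Thus
\begin{align*}
V_{k+1}&\le e^rV_k+O(e^{-\lambda H})\,U_k,\\
U_{k+1}&\le U_k+e^rV_k .
\end{align*}
By induction the $U_k$ stay bounded, while the $V_k$ and the proceeds of all
sales tend to zero. This proves the claim.

Our first result is that the market can be cornered for free. {\it From any
state, for any $\epsilon>0$ and whichever agents are removed, there is a
sequence of $\tau+3+W$ prices during which the agents receive less than
$\epsilon$ in cash and after which they own no shares. The waiting time $W$
does not depend on $N$, $\epsilon$ or the state, and}
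\begin{equation}
\label{wait}
\Pr(W\ge w)\le0.9^{\,w}.
\end{equation}

We let $W$ be the smallest $w\ge0$ for which the newcomer arriving after step
$w+\tau+2$ has $\beta_1<0$. Since $\beta_1=\alpha_1^2+\alpha_2$, each
newcomer has this property with probability at least
$\Pr(|\alpha_1|<1)\Pr(\alpha_2<-1)>0.1$. This gives Eq.~(\ref{wait}). In the
first $W$ steps the trader sets the price below all limits, so no agent
receives cash.

Next she chooses positive numbers $L$, $K$, $K'$, in this order. Put
$h=(-L,0,\dots,0)$ and $h'=(K,-L,0,\dots,0)$. For all agents involved she
requires
\begin{align*}
&g(h)<0\ \text{ if }\beta_1>0, &&K>\ell(h),\\
&g(h')<0\ \text{ if }\beta_1<0, &&K'>\ell(h').
\end{align*}
Large values suffice, because $g(h)=\beta_0-\beta_1L$ and
$g(h')=\beta_0+\beta_1K-\beta_2L$. She writes $h$ by means of (\ref{write})
and then sets the returns $K$ and $K'$.

Both returns exceed all limits, so every offer is filled and no bid is. At
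the return $K$ all agents with $\beta_1>0$ sell out. Rescaling leaves their
share holdings at zero, and the next newcomer has $\beta_1<0$. At the return
$K'$ all agents with $\beta_1<0$ sell out as well. The agents have received
at most $\delta(1+e^K+e^{K+K'})$. As $\delta$ is chosen after $K$ and $K'$,
this can be made smaller than $\epsilon$, which completes the proof.

The trader thus obtains all $NS_0$ shares in at most $\tau+12$ steps on
average. Any earlier short position is covered at the same time. If she first
sells into the standing order book, she keeps essentially the whole proceeds:
\begin{equation}
\label{book}
P_{\tau+4+W}\ \ge\ \sup_p\frac{p\,[D(p)-O(p)]}{M_{tot}},
\end{equation}
with $W$ counted from the second step. The virtual profit credits the same
sale only with the proceeds multiplied by the next relative fall of the
price.

Our second result concerns the agents' cash. Let the trader enter after $t$
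undisturbed steps. Put $n=N$ for random removal and $n=N+t$ for evolutionary
removal, and let $C$ denote constants that depend only on $\tau$. {\it For
every $N$ and $t$, almost surely,
\begin{equation}
\label{all}
\lim_{T\to\infty}P_T=1 .
\end{equation}
For $t=0$ and $T\ge2$,
\begin{equation}
\label{fresh}
\langle1-P_T\rangle\le C\,\frac{\ln^9T}{T^3}+\frac{3T}{N}.
\end{equation}
For every $t$ and $T\ge Cn^{1/4}\ln^3n$, whatever distribution of wealth has
developed,}
\begin{equation}
\label{old}
\langle1-P_T\rangle\le Cn^{-1/4}+\frac{3T}{N}.
\end{equation}

For the proof we call a pair $(h,r)$ a bait. The trader presents it in
$\tau+2$ steps, by writing $h$ and then setting the return $r$. An agent
takes the bait if
\begin{equation}
g(h)>0\quad\text{and}\quad r\le\ell(h)\le r+1 .
\end{equation}
At the resulting price $p$ it spends
$p\lfloor m/\hat p\rfloor\ge me^{r-\ell(h)}-p\ge m/e-p$. The crash that opens
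the next bait makes its purchase almost worthless. Since $\beta_1\neq0$,
every agent has a personal bait, with $g(h)>0$ and $r=\ell(h)$.

The trader runs $J$ times through a list of $B$ baits and then corners the
market. Let $f$ be the fraction of the cash held, when she enters, by agents
who take no bait on the list. We claim that
\begin{equation}
\label{account}
\langle1-P_T\rangle\le\langle f\rangle+2\,(0.9)^J+\frac{3T}{N}
\end{equation}
whenever $T\ge(\tau+2)BJ+\tau+3+J$.

Fix $0<\epsilon<M_{tot}/2$. By taking each $\delta$ small, the trader makes
the agents' total proceeds from sales smaller than $\epsilon$, and likewise
the sum of all rounding terms $p$. She also keeps the value of their shares
below $\epsilon$, apart from those just bought at a bait. A purchase does not
change wealth at the current price. The agents' total wealth therefore stays
below $2M_{tot}$ while the baits are presented.

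It follows that the cash $m'$ of a removed agent is at most $2M_0$ if it is
the poorest. For random removal $\langle m'\rangle\le2M_0$, because the
strategy does not use future removals. The increases in individual cash
caused by one replacement, counting the newcomer's cash, add up to at most
$M_0+m'$. On average they total at most $3TM_0$.

Apart from sales, rounding and these increases, no agent gains cash, and an
agent who takes a bait has its cash multiplied by at most $1-1/e<0.9$ in each
round. After $J$ rounds the agents' mean total cash is thus at most
\[
(\langle f\rangle+0.9^J)M_{tot}+3TM_0+2\epsilon .
\]
The corner costs less than $\epsilon$. By Eq.~(\ref{wait}) it fits into the
remaining time except with probability $0.9^J$, and on that event we use
$P_T\ge0$. Letting $\epsilon\to0$ gives Eq.~(\ref{account}).

It remains to find a short list that catches nearly everyone. Let
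$0<\eta\le1/e$, $\Lambda=\ln(1/\eta)$ and $A=3\sqrt\Lambda$, and let $e_k$ be
the $k$th unit vector. We use the baits $(\pm2^je_k,r)$ with
$k\in\{1,\tau\}$ and integers $j,r$ satisfying
\[
1\le2^j\le4A^2/\eta^4,\qquad|r|\le6A^2/\eta .
\]
There are $B\le C\Lambda^2/\eta$ of them. We call an agent exceptional if
some $|\alpha_k|>A$, or if $|\alpha_\tau|<\eta^3$, or if both
$|\alpha_1|<\eta$ and $|\beta_1|<\eta^2$. Each of these three events has
probability at most $C\eta^3$. For the last one, note that $\beta_1$ is
normal with unit variance when $\alpha_1$ is given.

For any other agent, choose $k=\tau$ if $|\alpha_1|\ge\eta$ and $k=1$
otherwise. Using $\beta_\tau=\alpha_1\alpha_\tau$, we find in both cases
\[
\eta^4\le|\beta_k|\le A^2,\qquad|\alpha_k|\le|\beta_k|/\eta .
\]
Take $j$ with $2A^2<2^j|\beta_k|\le4A^2$ and put
$h=\mathrm{sign}(\beta_k)\,2^je_k$. Then $g(h)>0$, since $|\beta_0|\le2A^2$.
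Moreover $|\ell(h)|\le A+4A^2/\eta$. So $(h,\lfloor\ell(h)\rfloor)$ is on the
list, and the agent takes it.

We now set $J=\lceil30\Lambda\rceil$. Then $0.9^J\le\eta^3$, and
Eq.~(\ref{account}) applies once $T\ge C\Lambda^3/\eta$. For $t=0$ all agents
have equal cash, so $\langle f\rangle\le C\eta^3$. Taking $\eta$ to be a
large constant times $T^{-1}\ln^3T$ proves Eq.~(\ref{fresh}). Small values of
$T$ are covered by enlarging $C$, and the same applies to $n$ below.

At later times the exceptional agents may hold most of the cash, but there
are few of them. Under random removal the parameters of the $N$ agents
present are still independent normal draws. Under evolutionary removal they
are a subset of $N+t$ such draws. For $\eta=n^{-1/4}$ the number of
exceptional agents is therefore bounded by a binomial variable with mean at
most $Cn^{1/4}$. By Chebyshev's inequality it exceeds $2Cn^{1/4}$ with
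probability $O(n^{-1/4})$. Otherwise the trader adds a personal bait for each
exceptional agent. This makes $f=0$ and keeps $B=O(n^{1/4}\ln^2n)$, which
proves Eq.~(\ref{old}).

For Eq.~(\ref{all}) she repeatedly presents the personal bait of the newcomer
who arrives just before the return $r$ is set. After rescaling, that agent
holds at least a fraction $1/(2N+1)$ of the agents' cash, and it spends all
of it up to rounding. The total decreases geometrically, up to errors that
can be made arbitrarily small. A final corner completes the proof.

These bounds rule out Eq.~(\ref{conj}). By Eq.~(\ref{fresh}) a large but
fixed horizon yields nearly all the cash of a new market in the thermodynamic
limit. By Eq.~(\ref{old}) the market with random removal has
$\langle P_T\rangle\to1$ at a horizon of order $N^{1/4}\ln^3N$, uniformly in
$t$, where Eq.~(\ref{conj}) predicts $\langle P_T\rangle\to0$. Evolutionary
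removal gives the same contradiction for $t\le N^{2-\kappa}$ with any fixed
$\kappa\in(0,1)$. The corner and Eqs.~(\ref{book}) and (\ref{all}) hold at
all times under both rules. All these results also hold without replacement,
with $W=0$, $n=N$, and personal baits for all agents in Eq.~(\ref{all}).

The corner works because all agents can be driven into cash together. We now
show that profit is limited in a market where this is prevented. We keep the
agents' parameters, but let each agent insert the actual return $r_t$ in
place of its first forecast, by submitting an order that depends on the
price. With $h^t=(r_t,\dots,r_{t-\tau+1})$, put
\begin{equation}
\sigma_i(h^t)=\mathrm{sign}\,\ell_i(h^t).
\end{equation}
After step $t$, agent $i$ holds all its wealth in shares if $\sigma_i=1$, all
in cash if $\sigma_i=-1$, and any mixture if $\sigma_i=0$. Shares are
divisible. The ideal trader is present from the start and may choose every
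price, provided that she absorbs the agents' net demand. This covers every
price mechanism that fills the agents' orders. At most one agent is replaced
per step, by an arbitrary rule. It leaves with its holdings, the newcomer
brings $(M_0,S_0)$, and there is no rescaling.

Our third result is the law of profit in this market. {\it With probability
at least $1-1/(2N)$, simultaneously for all $T$,
\begin{equation}
\label{upper}
P_T\le(6\tau+16)\,\frac{T\ln(2N+1)}{N}.
\end{equation}
Conversely, let no agent be replaced and fix $\kappa\in(0,1)$. With
probability tending to one as $N\to\infty$,
\begin{equation}
\label{lower}
P_T\ge\frac{\kappa}{14\tau+22}\,\frac{T\ln N}{N}
\end{equation}
for all $T$ with $4\tau+6\le T\le N^{1-\kappa}$.}

To derive the upper bound we value all final holdings at the reference price
$p_{T+1}:=M_0/S_0$. Let $I$ be the set of initial agents who are not removed
and never have $\sigma_i=0$. Almost surely any $\tau+1$ parameter vectors are
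linearly independent, so at most $\tau$ agents have $\sigma_i=0$ at any
history. Hence $|I|\ge N-(\tau+1)T$.

From step $t$ to $t+1$ the wealth of $i\in I$ is multiplied by
$\exp\{[1+\sigma_i(h^t)]r_{t+1}/2\}$. Its final value is therefore
\[
(M_0+p_1S_0)\sqrt{p_{T+1}/p_1}\;e^{Y_i}\ \ge\ 2M_0e^{Y_i},
\]
by the inequality of arithmetic and geometric means, where
\[
Y_i=\frac12\sum_{t=1}^T\sigma_i(h^t)\,r_{t+1}.
\]
The endowments brought into the market are worth at most $2M_0(N+T)$. All
other agents, including those who have left, hold nonnegative wealth, and the
trader owes no shares. Conservation of cash and shares gives
\begin{equation}
\label{reduce}
P_T\le\frac2N\,[(\tau+2)T+Z_T],\quad
Z_T=\sup\sum_{i\in I}(1-e^{Y_i}).
\end{equation}
In the supremum we let the histories, the returns and the set of at most $T$
removed agents vary independently.

We estimate $Z_T$ by symmetrization \cite{VC}. We need the standard fact that
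$N$ affine functions on $\mathbb R^d$ show at most
\begin{equation}
\label{count}
\sum_{k=0}^d2^k\binom Nk\le(2N+1)^d
\end{equation}
sign patterns in $\{-1,0,1\}^N$. It follows by induction, since a new
hyperplane splits each face that it cuts into three.

Write the parameter vectors as $\alpha^i=s_i\gamma^i$, with independent fair
signs $s_i$ and standard normal vectors $\gamma^i$, and condition on the
$\gamma^i$. Fix the sign patterns of the forecasts made with the $\gamma^i$
at the $T$ histories, and fix the removed set. By Eq.~(\ref{count}) there are
at most $(2N+1)^{(\tau+1)T}$ such choices. Each determines $I$ and a linear
space $E\subset\mathbb R^I$ of dimension at most $T$ such that $Y_i=s_iy_i$
with $y\in E$. Neither $I$ nor $E$ depends on the $s_i$.

From $e^u\ge1+u$ we have $e^{(1-z)/2}\le2/(1+z)$ for $z>0$. Averaging over
the signs gives
\begin{multline}
\label{shtarkov}
\Big\langle\sup_{y\in E}\exp\Big[\frac12\sum_{i\in I}(1-e^{s_iy_i})\Big]
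\Big\rangle_s\\
\le\sum_{s\in\{\pm1\}^I}\ \sup_{y\in E}\ \prod_{i\in I}\frac1{1+e^{s_iy_i}} .
\end{multline}
The right side is the Shtarkov sum of logistic regression, for which bounds
of the order we need are known \cite{Shtarkov}. We include a short
derivation. Take independent variables $\xi_i$ with
$\Pr(\xi_i>x)=1/(1+e^x)$. The product is the probability that $\xi-y$ has the
sign pattern $s$. Its supremum is at most the probability that some $y\in E$
produces this pattern. The sum over $s$ is thus at most the mean number of
patterns of $\xi-y$ on $E$, which is at most $(2N+1)^T$ by
Eq.~(\ref{count}).

Summing over the choices of $I$ and $E$, we obtain
\begin{equation}
\langle e^{Z_T/2}\rangle\le(2N+1)^{(\tau+2)T}.
\end{equation}
By Markov's inequality, $Z_T$ exceeds $2(\tau+3)T\ln(2N+1)$ with probability
at most $(2N+1)^{-T}$. These probabilities sum to $1/(2N)$ over $T\ge1$.
Together with Eq.~(\ref{reduce}) and $\ln(2N+1)>1$, this proves
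Eq.~(\ref{upper}).

The lower bound exploits chance agreement between similar agents. On
histories $xe_1$, agent $i$ changes its position at the threshold
$x=-\alpha_0^i/\alpha_1^i$. By the symmetry $\alpha\to-\alpha$, the signs of
the $\alpha_1^i$ are independent and fair when the thresholds are given. We
sort the agents by threshold and form $\lfloor N/k\rfloor$ consecutive blocks
of size $k=\lceil(\kappa/2)\log_2N\rceil$. A block is aligned if all its
members have $\alpha_1>0$. The number of aligned blocks is binomial with mean
at least $\lfloor N/k\rfloor N^{-\kappa/2}/2$. With probability tending to
one it exceeds $N^{1-\kappa}$, and some agent has $\alpha_0>0$.

The trader sets a price $p_1$, to be fixed below, and holds it for $\tau$
more steps, so that the history is zero. For an aligned block she takes
$a<b$, neither of them a threshold, which enclose exactly the thresholds of
that block. She then sets the $3\tau+5$ returns
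\begin{equation}
a,\ H,\ 0^\tau,\quad b,\ -H,\ 0^\tau,\quad-a-b,\ 0^\tau ,
\end{equation}
where $0^\tau$ stands for $\tau$ zeros. This restores both the price and the
history.

Zero returns change nobody's wealth. The returns $a$, $b$ and $-a-b$ all act
on the positions held at zero history, so their effects cancel. The returns
$H$ and $-H$ act on the positions held at $ae_1$ and $be_1$. These agree for
every agent outside the block. The members of the block miss the rise and
suffer the fall, so their wealth is multiplied by $e^{-H}$.

In $T$ steps she treats
$j=\lfloor(T-\tau-1)/(3\tau+5)\rfloor\ge T/(7\tau+11)$ blocks. Let $u_\pm$ be
the sum of the resulting wealth factors over the agents with
$\pm\alpha_0>0$. These sums do not depend on $p_1$, and
\[
u_++u_-=N-jk(1-e^{-H}).
\]
The agents end with cash $(M_0+p_1S_0)u_-$ and with $(M_0+p_1S_0)u_+/p_1$
shares. For $p_1=M_0u_+/[S_0(N-u_+)]$ they hold exactly $NS_0$ shares, so the
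trader's position is closed. Her profit is
\[
\frac{\Delta M}{M_{tot}}=\frac{N-u_+-u_-}{N-u_+}\ge\frac{jk}{N}\,(1-e^{-H}).
\]
Letting $H\to\infty$ proves Eq.~(\ref{lower}).

The ideal trader can predict both markets perfectly, and their agents use the
same forecasting rules. Yet she takes everything from the first, while her
profit per step in the second is of order $\ln N/N$. This supports the thesis
of Ref.~\cite{RP04} that predictability does not determine efficiency. It
also shows that the response to a single order is not a safe guide. In the
second market the protection comes from diversity: opposite rules are equally
likely, so the trader gains only from fluctuations of the finite population.

Our results have definite limits. They do not contradict the simulations of
Ref.~\cite{RP04}, and we have not determined the stationary scaling of the
virtual profit measured there. The corner uses two-sided orders, very large
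price moves and very large short positions, so it does not describe markets
with price or position limits. Equation~(\ref{upper}) counts time from the
opening of the market. For a trader entering at time $t$ it holds with $t+T$
in place of $T$, which is informative for $t+T\ll N/\ln N$. Whether selection
preserves this protection at later times remains open.

\end{document}
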